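\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Amoebas of maximal area and $M$-curves\\ without Monge--Amp\`ere measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact formula for the defect in the area bound for the amoeba of an algebraic curve with marked points is obtained from Laplace's equation and integration by parts in one variable. It gives an elementary proof of Krichever's theorem that the bound is attained precisely by Harnack data on $M$-curves.
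\end{abstract}

\section{Introduction}

The amoeba $\A$ of a curve in $(\mathbb C^*)^2$ is the set of points $(\log|z_1|,\log|z_2|)$ with $(z_1,z_2)$ on the curve \cite{gkz}. Passare and Rullg{\aa}rd \cite{pr} compared it with the Newton polygon $\Delta$ and found that
\begin{equation}\label{bound}
\Area(\A)\le\pi^2\Area(\Delta).
\end{equation}
Mikhalkin and Rullg{\aa}rd \cite{mr} identified the extremal curves with the simple Harnack curves of \cite{m00}, isolated real nodes being allowed. Krichever \cite{kr} replaced $\log|z_1|$ and $\log|z_2|$ by two harmonic functions with logarithmic singularities on an arbitrary compact Riemann surface. His main result \cite[Corollary 3.4 and Theorem 4.5]{kr} is that (\ref{bound}) remains true, with equality exactly when the surface is an $M$-curve and the singularities lie on one oval in the order prescribed by $\Delta$. Such Harnack data have since been used in the theory of dimers \cite{bbs}.

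The proofs in \cite{pr,mr,kr} share one scheme. One constructs the Ronkin function, proves that it is convex, finds its Hessian and the image of its gradient, and estimates its Monge--Amp\`ere measure by a determinant inequality. The function is not smooth, so in the case of equality one must also examine the measure on the critical values of the amoeba map, where it may have atoms. To see that Harnack data are extremal, one locates all critical points of the amoeba map by counting zeros. For plane curves there is another short proof of the inequality, through coamoebas and the Bernstein--Kouchnirenko theorem \cite{mhalf}. It counts solutions of polynomial equations, which are not available for general residues and periods.

The aim of this paper is to prove Krichever's theorem, in its full generality, without any of these tools. We cut the surface into strips on which the first harmonic function is a coordinate $t$ and the second is a solution of $u_{tt}+u_{ss}=0$, and we evaluate
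\[
\iiint \sgn\bigl(u(t,s)-u(t,s')\bigr)\,\bigl(u_{tt}(t,s)-u_{tt}(t,s')\bigr)\,dt\,ds\,ds'
\]
in two orders. Integrating first in $t$ produces the area of $\Delta$, less a term which counts crossings of the graphs of the functions $u(\cdot,s)$. Integrating first in $s$ produces an integral over the amoeba. The resulting identity (Theorem \ref{formula}) contains (\ref{bound}), and both halves of the extremal statement (Theorem \ref{main}) are derived from it. The last section, on which the proof does not depend, recovers the Ronkin function from the same picture.

Several ingredients are borrowed. The strips are those of light-cone string diagrams \cite{gw}. For a plane curve the lines $s=\mathrm{const}$ are the level curves of $\arg z_1$, which Nisse \cite{nisse} uses to bound areas from below. The integral above arises on differentiating $\iint|u(t,s)-u(t,s')|\,ds\,ds'$ twice in $t$, a device modelled on the interaction functionals of one-dimensional evolution equations \cite{glimm,pv}. The use of Stokes' formula in Lemma \ref{suff} is the computation behind Mikhalkin's quantum index \cite{mq}. The idea of obtaining the real structure by exchanging the two points of a fibre comes from \cite{mr,kr}. What appears to be new is the identity and its use in both directions of the theorem.

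\section{Amoebas and the strips of an imaginary normalized differential}

Let $\G$ be a compact connected Riemann surface of genus $g$ with distinct marked points $p_1,\dots,p_n$, and put $\G_0=\G\setminus\{p_1,\dots,p_n\}$. Fix vectors $a_\al=(a_{\al,1},a_{\al,2})\in\R^2$ with $\sum_\al a_\al=0$. It is classical that for $j=1,2$ there is exactly one differential $d\zeta_j=dx_j+i\,dy_j$ which is holomorphic on $\G_0$, has at most a simple pole with residue $a_{\al,j}$ at each $p_\al$, and has only imaginary periods. The functions $x_1,x_2$ are single-valued and harmonic on $\G_0$.

\begin{dfn}
The {\it amoeba} $\A$ is the image of $\chi=(x_1,x_2):\G_0\to\R^2$. The {\it polygon} $\Delta$ is the convex polygon obtained by turning the vectors $a_\al$ clockwise through a right angle and placing them end to end in the order of their arguments.
\end{dfn}

In \cite{kr} the polygon is introduced through the gradient of the Ronkin function. Proposition \ref{ronkin} confirms that the two descriptions agree.

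\begin{rem}
We assume throughout that {\it the vectors $a_\al$ are nonzero and span $\R^2$}. The extremal statement in \cite{kr} tacitly requires this. A point with $a_\al=0$ can be moved or forgotten without changing either area, and if all the $a_\al$ are collinear then both areas vanish for every $\G$.
\end{rem}

In a local coordinate $z$ centred at $p_\al$ we have
\begin{equation}\label{tentacle}
\chi=a_\al\log|z|+O(1),
\end{equation}
so $\chi$ is proper. Rotating all the $a_\al$ rotates $\A$ and $\Delta$. We may therefore assume that $a_{\al,1}\ne0$ for all $\al$, and then $x_1$ is proper as well. Put
\[
t=x_1,\qquad s=y_1,\qquad u=x_2,\qquad r=d\zeta_2/d\zeta_1 .
\]
Outside the finite set $Z$ of zeros of $d\zeta_1$, the function $t+is$ is a holomorphic local coordinate on $\G_0$, defined up to a shift of $s$. In this coordinate
\begin{equation}\label{local}
u_{tt}+u_{ss}=0,\qquad r=u_t-iu_s,\qquad dr/d\zeta_1=u_{tt}-iu_{st},
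\end{equation}
and the Jacobian of $\chi=(t,u)$ is $u_s$. The values $r(p_\al)=a_{\al,2}/a_{\al,1}$ are real and not all equal. Hence the meromorphic function $r$ is not constant, and $u_s\ne0$ almost everywhere. We write
\[
\G^\pm=\{p\in\G_0\setminus Z:\ \pm u_s(p)>0\}.
\]

If $c$ is a regular value of $t$, the level set $L_c=\{t=c\}$ is a finite union of circles parametrized by $s$. Call $x=(x_1,x_2)\in\R^2$ {\it generic} if it is a regular value of $\chi$ and $x_1$ is a regular value of $t$. By Sard's theorem almost every $x$ is generic. The fibre $\chi^{-1}(x)$ then consists of the zeros of $u-x_2$ on $L_{x_1}$, all of which are simple. The sign of $u_s$ at these zeros alternates along each circle. So {\it a generic fibre has equally many points in $\G^+$ and in $\G^-$}, and its cardinality $N(x)$ is even.

Curves $s=\mathrm{const}$ in $\G_0\setminus Z$ will be called {\it horizontal}. They are parametrized by $t$, and those on which $t$ runs over all of $\R$ will be called {\it lines}.

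\begin{lem}\label{strips}
The lines fill $\G_0$ except for finitely many points and horizontal curves. Their union is a product $\R\times H$ with coordinates $(t,s)$, where $H$ is a finite disjoint union of bounded intervals. Moreover:

(i) Each line goes from a marked point with $a_{\al,1}>0$ to one with $a_{\al,1}<0$. The lines with an end at $p_\al$ form a subset of $H$ of measure $2\pi|a_{\al,1}|$, and $u_t\to a_{\al,2}/a_{\al,1}$ at that end.

(ii) The function $u_{tt}$ is integrable on $\R\times H$.
\end{lem}

\begin{proof}
Since $t$ is proper, a horizontal curve can be continued until it meets $Z$. Only $2m+2$ horizontal directions issue from a zero of order $m$, so all but finitely many maximal horizontal curves are lines. Take for $H$ a regular level set with the points of the exceptional curves removed, cutting open any circle that remains. Transport along lines preserves $ds$ and gives the product structure.

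Near $p_\al$ there is a coordinate $z$ with $d\zeta_1=a_{\al,1}\,dz/z$. The horizontal curves are the radii, $s=a_{\al,1}\arg z$, and $u_t=\re r$ tends to $r(p_\al)$. This proves (i).

By (\ref{local}), the density $|u_{tt}|\,dt\,ds$ is at most $|dr\,d\zeta_1|$. The quadratic differential $dr\,d\zeta_1$ has at most simple poles: $r$ is holomorphic at the marked points, and at a zero of $d\zeta_1$ of order $m$ the pole of $dr$ has order at most $m+1$. Since $1/|z|$ is locally integrable in the plane, (ii) follows.
\end{proof}

\section{The area formula}

We need one fact about functions of one variable.

\begin{lem}\label{one}
If $f$ is real analytic on $\R$ and $f''$ is integrable, then
\[
\int\sgn(f)f''+2\sum_{f=0}|f'|=|f'(-\infty)|+|f'(+\infty)|.
\]
If $f$ is real analytic on a circle, the left-hand side is zero.
\end{lem}

\begin{proof}
For $f\equiv0$ all terms vanish. Otherwise the zeros of $f$ are isolated. The function $\sgn(f)f'$ has derivative $\sgn(f)f''$ between them and jumps by $2|f'|$ at each of them. On a circle its total increment is zero. On $\R$ it tends to $\pm|f'(\pm\infty)|$ at $\pm\infty$.
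\end{proof}

The map $\chi$ takes the line $\R\times\{s\}$ to the graph of $u(\cdot,s)$. Let us count the crossings of these graphs, weighting each by the difference of the slopes:
\[
C=\iint_{H\times H}\ \sum_{t:\ u(t,s)=u(t,s')}\bigl|u_t(t,s)-u_t(t,s')\bigr|\ ds\,ds'\ \ge0 .
\]

\begin{theo}\label{formula}
The area of $\Delta$ is given by
\begin{equation}\label{identity}
4\pi^2\Area(\Delta)=\int_{\A}\ \sum_{p,q\in\chi^{-1}(x)}\frac{|u_s(p)|}{|u_s(q)|}\ dx+\frac C2 ,
\end{equation}
where the sum is over all ordered pairs, including those with $p=q$.
\end{theo}

\begin{proof}
Put $f(t,s,s')=u(t,s)-u(t,s')$ and
\[
I=\iiint_{\R\times H\times H}\sgn(f)\,f_{tt}\ dt\,ds\,ds'.
\]
The integral converges absolutely by Lemma \ref{strips}(ii).

Integrate first in $t$. Lemma \ref{one} applies for almost all $(s,s')$, and with Lemma \ref{strips}(i) it gives
\[
I+2C=\sum_{a_{\al,1}a_{\be,1}>0}2\pi|a_{\al,1}|\cdot2\pi|a_{\be,1}|\cdot
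\left|\frac{a_{\al,2}}{a_{\al,1}}-\frac{a_{\be,2}}{a_{\be,1}}\right|
=4\pi^2\sum_{a_{\al,1}a_{\be,1}>0}|\det(a_\al,a_\be)| ,
\]
the sums being over ordered pairs $(\al,\be)$. The sides of $\Delta$ with $a_{\al,1}>0$ are separated from the others by a chord. Let $b_1,\dots,b_m$ be the successive side vectors of either group. They lie in an open half-plane, so $\det(b_i,b_j)\ge0$ for $i<j$. Triangulating from an end of the chord, we see that this group and the chord enclose the area $\frac12\sum_{i<j}\det(b_i,b_j)$. Therefore
\begin{equation}\label{hor}
I+2C=16\pi^2\Area(\Delta).
\end{equation}

Now integrate first in $s$. By the symmetry between $s$ and $s'$ and by Laplace's equation,
\[
I=2\iiint\sgn(f)\,u_{tt}(t,s)\,ds\,dt\,ds'=-2\iiint\sgn(f)\,f_{ss}\,ds\,dt\,ds'.
\]
Fix a point $q=(t,s')$ on a regular level set. Up to finitely many points, $s$ runs over the circles forming $L_t$, and the zeros of $f$ on them are the points $p$ with $\chi(p)=\chi(q)$. By Lemma \ref{one},
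\[
I=4\iint_{\R\times H}\ \sum_{p:\ \chi(p)=\chi(q)}|u_s(p)|\ dt\,ds' .
\]
The substitution $x=\chi(q)$, whose Jacobian $u_s(q)$ is nonzero almost everywhere, turns this into four times the integral in (\ref{identity}). Comparison with (\ref{hor}) proves the theorem.
\end{proof}

\begin{cor}\label{ineq}
We have
\begin{equation}\label{chain}
4\Area(\A)\le2\int_{\A}N\,dx\le\int_{\A}N^2\,dx\le4\pi^2\Area(\Delta).
\end{equation}
If $\Area(\A)=\pi^2\Area(\Delta)$, then $C=0$, and the fibre over almost every $x\in\A$ consists of two points with opposite values of $u_s$.
\end{cor}

\begin{proof}
At a generic point of $\A$ we have $N\ge2$. Since $\lambda+\lambda^{-1}\ge2$ for $\lambda>0$, the sum in (\ref{identity}) is at least $N^2$, with equality only if $|u_s|$ is constant on the fibre. Finally, a generic fibre with two points has one in $\G^+$ and one in $\G^-$.
\end{proof}

\section{Amoebas of maximal area and $M$-curves}

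The fixed points of an antiholomorphic involution $\tau$ of $\G$ form disjoint circles, called ovals, which make up the boundary of the connected surface $\G/\tau$. If there are $g+1$ ovals, $\G$ is called an $M$-curve. In that case the ovals cut $\G$ into two spheres with $g+1$ holes.

\begin{dfn}[\cite{kr}]
The data $(\G,p_\al,a_\al)$ are {\it Harnack} if $\G$ is an $M$-curve with ovals $A_0,\dots,A_g$, all the marked points lie on $A_0$, and they follow one another along $A_0$ in the same cyclic order as the corresponding sides of $\Delta$. Points whose vectors $a_\al$ have the same direction may come in any order among themselves.
\end{dfn}

\begin{lem}\label{suff}
For Harnack data, $\Area(\A)=\pi^2\Area(\Delta)$.
\end{lem}

\begin{proof}
By uniqueness, $\overline{\tau^*d\zeta_j}=d\zeta_j$, so $dy_j$ vanishes along the ovals. Let $S$ be either half of $\G$. Its first homology is generated by $A_1,\dots,A_g$, so $y=(y_1,y_2)$ is single-valued on $S\cap\G_0$. It is constant on each of $A_1,\dots,A_g$ and on each arc of $A_0$ between marked points. In a coordinate $z$ at $p_\al$ in which $S$ is given by $\im z\ge0$, the map $y$ is the sum of $a_\al\arg z$ and a smooth map.

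Remove from $S$ the half-discs $|z|<\varepsilon$ and apply Stokes' formula to $y_1\,dy_2$. Only the half-circles contribute. As $\varepsilon\to0$, their images under $y$ converge in $C^1$ to the sides of a closed polygon with side vectors $-\pi a_\al$, taken in their order along $A_0$. For Harnack data this polygon is congruent to $\pi\Delta$. Hence $\int_S|dy_1\wedge dy_2|\ge\pi^2\Area(\Delta)$.

The real part of the equation $d\zeta_1\wedge d\zeta_2=0$ reads $dx_1\wedge dx_2=dy_1\wedge dy_2$. Adding the two halves of $\G$, we get
\[
\int_\A N\,dx=\int_{\G_0}|dx_1\wedge dx_2|\ge2\pi^2\Area(\Delta).
\]
So the last two inequalities in (\ref{chain}) are equalities. Then $N=2$ almost everywhere on $\A$, and the first is an equality too.
\end{proof}

We turn to the converse.

\begin{lem}\label{fibres}
Suppose that $\Area(\A)=\pi^2\Area(\Delta)$. Then:

(a) for almost every $x\in\A$ the fibre is a pair $p\in\G^+$, $q\in\G^-$ with $r(q)=\overline{r(p)}$;

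(b) $u_{st}=0$ at every point of $\G_0\setminus Z$ where $u_s=0$;

(c) $\chi$ restricts to an orientation-preserving embedding of $\G^+$ in $\R^2$.
\end{lem}

\begin{proof}
The images of two horizontal segments cannot cross transversally. Indeed, such a crossing would persist for all nearby pairs of segments, almost all of which lie on lines, whereas $C=0$ by Corollary \ref{ineq}. Thus $u_t$ is constant on each generic fibre, and (a) follows from Corollary \ref{ineq} and (\ref{local}).

If (b) failed at $(t_0,s_0)$, then $u_s(\cdot,s_0)$ would have a simple zero at $t_0$. For small $\varepsilon$ the function $(u(\cdot,s_0+\varepsilon)-u(\cdot,s_0))/\varepsilon$ is $C^1$-close to it, and so would also have a simple zero. This is again a transversal crossing.

On $\G^+$ the Jacobian of $\chi$ is positive. If two points of $\G^+$ had the same image, all $x$ in an open set would have two preimages in $\G^+$, contrary to (a). This proves (c).
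\end{proof}

\begin{lem}\label{inv}
If $\Area(\A)=\pi^2\Area(\Delta)$, then $\G$ has an antiholomorphic involution $\tau$ with $r\circ\tau=\bar r$ whose fixed set is $r^{-1}(\RP)$.
\end{lem}

\begin{proof}
Choose a finite set $B\subset\CP$ which is invariant under conjugation and contains the critical values of $r$ and the numbers $r(p_\al)$. Then $\G'=\G\setminus r^{-1}(B)$ lies in $\G_0$, and $r:\G'\to\CP\setminus B$ is a connected unramified covering.

Take a generic $x$ whose fibre $\{p,q\}$ is as in Lemma \ref{fibres}(a) and lies in $\G'$. Let $\tau$ be the germ of a diffeomorphism with $\tau(p)=q$ and $\chi\circ\tau=\chi$. By (a) and continuity, $r\circ\tau=\bar r$. So $\tau$ is a local lift of $\bar r$ to the covering $r$. It is therefore antiholomorphic and can be continued along every path in $\G'$. The relation $\chi\circ\tau=\chi$ is preserved by analyticity.

After continuation along a loop, $\tau(p)$ is still a point of $\{p,q\}$ at which $r$ equals $\overline{r(p)}$. Since $r(p)$ is not real, this point is $q$. Hence $\tau$ is single-valued on $\G'$. For the same reason it exchanges the two points of every fibre as in (a) that lies in $\G'$. In particular $\tau^2$ preserves $r$ and fixes $p$, so $\tau^2=\mathrm{id}$. By the removable singularity theorem, $\tau$ extends to $\G$.

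Clearly $r$ takes values in $\RP$ at the fixed points. Conversely, let $w\in\G_0\setminus Z$ be a point with $r(w)$ real and $dr(w)\ne0$. By (\ref{local}) and Lemma \ref{fibres}(b), we have $u_s=u_{st}=0$ and $u_{ss}\ne0$ at $w$. Thus $\chi=(t,u)$ has a fold at $w$: for each neighbourhood $U$ of $w$, all $x$ in some nonempty open set have two preimages in $U$. For almost all these $x$ the two preimages are exchanged by $\tau$. So $\tau(U)$ meets $U$ for every $U$, and $\tau(w)=w$. We have left out only finitely many points of $r^{-1}(\RP)$. Since $r$ is open, this set has no isolated points, and so all of it is fixed.
\end{proof}

\begin{theo}[Krichever]\label{main}
The area of $\A$ is at most $\pi^2\Area(\Delta)$. It is equal to $\pi^2\Area(\Delta)$ if and only if the data $(\G,p_\al,a_\al)$ are Harnack.
\end{theo}

\begin{proof}
By Corollary \ref{ineq} and Lemma \ref{suff}, it remains to show that equality forces the data to be Harnack. The involution of Lemma \ref{inv} exchanges the sets $\im r<0$ and $\im r>0$ and fixes the rest of $\G$. So the closure $S$ of the first set is a copy of $\G/\tau$, a connected surface bounded by the ovals. Its interior is $\G^+$ together with finitely many points. The marked points lie on its boundary, because the numbers $r(p_\al)$ are real. We deduce the three Harnack conditions from the fact that $\chi$ embeds $\G^+$ in the plane.

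First, $S$ has genus zero. If it has $k$ boundary circles, the Euler characteristic of $\G$ is $2-2g=2(2-k)$. Hence $k=g+1$, and $\G$ is an $M$-curve.

Next, let $A_0$ be the oval containing $p_1$, and push it slightly into $S$ to obtain a smooth simple closed curve $c\subset\G^+$. The two components of $\G^+\setminus c$ are mapped to opposite sides of the Jordan curve $\chi(c)$. By (\ref{tentacle}), the component adjacent to $A_0$ has unbounded image. So the other has bounded image, and no other oval carries a marked point.

Finally, join a point $o\in\G^+$ to $p_1,\dots,p_n$ by simple arcs which run through $\G^+$ and meet only at $o$. Filling the other holes of $S$ gives a disc, so the cyclic order of the arcs at $o$ is that of their ends on $A_0$. The images of the arcs leave $\chi(o)$ in the same cyclic order and do not meet again. Hence the points where they first reach a large circle centred at $\chi(o)$ also come in this order. By (\ref{tentacle}), the directions of these points tend to those of the vectors $-a_\al$ as the radius grows. So the marked points are ordered along $A_0$ as the sides of $\Delta$ are.
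\end{proof}

\section{Concluding remarks: the Ronkin function}

The strips also give a short account of the generalized Ronkin function and of its properties established in \cite[Theorem 3.2]{kr}. Put
\begin{equation}\label{rho}
\rho(x)=\frac1{4\pi}\int_H|u(x_1,s)-x_2|\,ds,\qquad
M=\begin{pmatrix}|r|^2&-\re r\\-\re r&1\end{pmatrix}.
\end{equation}
For a plane curve, $\rho$ is what Jensen's formula gives for the usual Ronkin function, up to an affine term. In general we follow Eliyashev \cite{el} and recognize the Ronkin function, up to an affine term, by its distributional Hessian.

\begin{prop}\label{ronkin}
The Hessian of $\rho$ is the matrix of measures $\frac1{2\pi}\chi_*(M\,dt\,ds)$. The function $\rho$ is convex, is affine on each component of $\R^2\setminus\A$, and is smooth at the regular values of $\chi$, where
\begin{equation}\label{hess}
\Hess\rho(x)=\frac1{2\pi}\sum_{p\in\chi^{-1}(x)}\frac{M(p)}{|\im r(p)|}.
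\end{equation}
The closure of the set of subgradients of $\rho$ is a translate of $\Delta$.
\end{prop}

\begin{proof}
The function $\rho$ is continuous by dominated convergence. Let $\rho_\varepsilon$ be given by (\ref{rho}) with $h(\xi)=\sqrt{\xi^2+\varepsilon^2}$ in place of $|\xi|$. Over a bounded range of $t$, the function $u$ is bounded, and $u_{tt}$ and $|r|^2$ are integrable, the latter because $|r|^2dt\,ds=|d\zeta_2|^2$. So the first two distributional derivatives of $\rho_\varepsilon$ may be taken under the integral sign. On a regular level set, Laplace's equation and integration by parts give
\[
\int h'(u-x_2)\,u_{tt}\,ds=\int h''(u-x_2)\,u_s^2\,ds .
\]
Hence $\Hess\rho_\varepsilon=\frac1{4\pi}\int_Hh''(u-x_2)\,M\,ds$. As $\varepsilon\to0$, we have $\rho_\varepsilon\to\rho$ uniformly and $h''\to2\delta$, which proves the first assertion. The second follows because $M$ is positive semidefinite and $\chi$ is a finite covering, with Jacobian $-\im r$, near each regular value.

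By (\ref{tentacle}) and Lemma \ref{strips}(i), for $x_1\neq0$ we have
\[
\rho(x)=\frac12\sum_{\al:\ a_{\al,1}x_1<0}|\det(a_\al,x)|+O(1).
\]
The main term is piecewise linear and homogeneous. It has no break along $x_1=0$ away from the origin, since $\sum a_\al=0$. Each $\al$ contributes a convex break along the ray through $-a_\al$, where the gradient jumps by a vector of length $|a_\al|$. So the main term is the support function of a translate of $\Delta$. The Legendre transform of $\rho$ is then finite exactly on this translate, which gives the last assertion.
\end{proof}

\begin{rem}
The matrix $M\,dt\wedge ds$ is the cofactor matrix of $(dx_j\wedge dy_k)$, so the rotation made in Section 2 does not affect (\ref{hess}). In terms of $R=1/r$, formula (\ref{hess}) is that of \cite[Theorem 3.2]{kr} except for the sign of the off-diagonal entries. The sign found here is the one that results from the formulas for $\nabla\rho$ in the proof given there.
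\end{rem}

\begin{thebibliography}{99}

\bibitem{bbs} A.~I.~Bobenko, N.~Bobenko, Yu.~B.~Suris, {\it Dimers and M-curves}, arXiv:2402.08798.

\bibitem{el} Yu.~V.~Eliyashev, {\it Geometry of generalized amoebas}, arXiv:1608.06077.

\bibitem{gkz} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, {\it Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{gw} S.~B.~Giddings, S.~A.~Wolpert, {\it A triangulation of moduli space from light-cone string theory}, Comm. Math. Phys. {\bf 109} (1987), 177--190.

\bibitem{glimm} J.~Glimm, {\it Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. {\bf 18} (1965), 697--715.

\bibitem{kr} I.~Krichever, {\it Amoebas, Ronkin function and Monge--Amp\`ere measures of algebraic curves with marked points}, arXiv:1310.8472.

\bibitem{m00} G.~Mikhalkin, {\it Real algebraic curves, the moment map and amoebas}, Ann. of Math. {\bf 151} (2000), 309--326.

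\bibitem{mhalf} G.~Mikhalkin, {\it Amoebas of half-dimensional varieties}, arXiv:1412.4658.

\bibitem{mq} G.~Mikhalkin, {\it Quantum indices and refined enumeration of real plane curves}, Acta Math. {\bf 219} (2017), 135--180.

\bibitem{mr} G.~Mikhalkin, H.~Rullg{\aa}rd, {\it Amoebas of maximal area}, Internat. Math. Res. Notices (2001), no.~9, 441--451.

\bibitem{nisse} M.~Nisse, {\it On the volume of amoebas of complete intersections}, arXiv:2611.20829.

\bibitem{pr} M.~Passare, H.~Rullg{\aa}rd, {\it Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. {\bf 121} (2004), 481--507.

\bibitem{pv} F.~Planchon, L.~Vega, {\it Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 261--290.

\end{thebibliography}

\end{document}
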